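\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OS}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Square roots and an Enriques surface]{Square roots in Feynman integrals and a special Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Festi and Hochenegger conjectured that finitely many square roots can be
rationalised simultaneously as soon as each of their products can be
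rationalised. We disprove this and determine what replaces it. In two variables
it suffices to test three products at a time, and an Enriques surface shows that
two are not enough. In $n$ variables the number of products that have to be
tested together lies between $n-\lceil\log_2 n\rceil$ and $2n$.
\end{abstract}
\maketitle

\section*{Introduction}
The differential equations of Feynman integrals often contain square roots of
polynomials in the kinematic variables. To solve them by multiple
polylogarithms, one usually tries first to remove these roots by a change of
variables. For instance, the substitution $s=-m^2(1-x)^2/x$ gives
\[\sqrt{s(s-4m^2)}=m^2\,\frac{1-x^2}{x}.\]
With more scales one meets a whole {\em alphabet}
\[\sqrt{f_1},\ldots,\sqrt{f_m},\qquad f_i\in\C(x_1,\ldots,x_n)^*.\]
It is called {\em rationalisable} if a single substitution of $n$ algebraically
independent rational functions for $x_1,\ldots,x_n$ turns every $f_i$ into a
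square. Methods for finding such substitutions are described in \cite{bvsw},
\cite{bww}, \cite{pwwz}, \cite{weinzierl}.

When these methods fail, one wants to know whether a substitution exists at
all. If it does, then it also rationalises each {\em product}
\[\sqrt{\textstyle\prod_{j\in J}f_j},\qquad J\subset\{1,\ldots,m\}.\]
This necessary condition appears for the full product in
\cite[Appendix B.3]{bvsw} and in general in \cite[Proposition 47]{besierfesti}.
It is convenient, because it involves only double covers of projective space.
D.~Festi and A.~Hochenegger checked in a number of cases that it is also
sufficient, and conjectured that this is always so
\cite[Conjecture 1.6]{festihochenegger}.

Consider, however, the two roots
\begin{equation}\label{eq:two}
\sqrt{xy(1-x^2)},\qquad \sqrt{xy(1-y^2)}.
\end{equation}
The first is rationalised by $y=x(1-x^2)t^2$, the second by $x=y(1-y^2)t^2$, and
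their product by $x=2s/(1+s^2)$, $y=2t/(1+t^2)$. We will see that no substitution
rationalises both. One might try to repair the conjecture by testing the
products in pairs. This fails for the three roots
\begin{equation}\label{eq:three}
\sqrt{xy(x-1)(y-1)},\quad \sqrt{(x-1)(y-1)(x-y)},\quad \sqrt{y(y-1)(x-y)}.
\end{equation}
Any two of their seven products can be rationalised together, but the alphabet
cannot.

So let $h(n)$ be the least number $r$ with the following property: an alphabet in
$n$ variables is rationalisable whenever any $r$ of its products (repetitions
allowed) can be rationalised simultaneously. The conjecture asserts that
$h(n)=1$. We prove the following.\\

\centerline{\bf Theorem}
\vskip 10pt
{\em An alphabet in two variables is rationalisable if and only if any three of
its products can be rationalised simultaneously, and three cannot be replaced
by two. One has
\[h(1)=1,\qquad h(2)=3,\qquad n-\lceil\log_2 n\rceil\le h(n)\le 2n
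\quad\text{for all } n,\]
and the conjecture of Festi and Hochenegger holds only for $n=1$.}\\

In particular, no test that looks at a bounded number of products at a time
works in all dimensions. We do not determine the exact value of $h(n)$ for
$n\ge 3$.

The upper bound $2n$ is a quick consequence of a theorem of J.~Koll\'ar and
Z.~Zhuang \cite{kollarzhuang} on actions of abelian groups. In two variables it
leaves the case of four independent roots, which we exclude in
Section~\ref{s:four} using the classification of surfaces. The lower bound comes
from a toric construction in Section~\ref{s:many}. Rational covers of the plane
with group $(\Z/2\Z)^k$ are studied by C.~Ciliberto in \cite{ciliberto}. Our
concern is with the covers that just fail to be rational. Some classical surfaces
of this kind are discussed in the last section.

\section{Alphabets and their covers}\label{s:covers}
All varieties are defined over $\C$. We put $K:=\C(x_1,\ldots,x_n)$. Whether an
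alphabet is rationalisable depends only on the finite subgroup
\[V\subset K^*/K^{*2}\]
generated by the $f_i$, so we speak of rationalisable subgroups. The elements of
$V$ correspond to the products. The {\em rank} of $V$ is its dimension over
$\Z/2\Z$.

By Kummer theory, the field $K_V:=K(\sqrt f : f\in V)$ is Galois over $K$ with group
\[G=\Hom(V,\Z/2\Z),\]
and the fixed field of $g\in G$ is $K_{\ker g}$. A $\C$-homomorphism $K\to K$
extends to $K_V$ exactly when it sends all elements of $V$ to squares. Hence $V$
is rationalisable if and only if $K_V$ is the function field of a unirational
variety (cf.~\cite[Theorem 1.5]{festihochenegger}).

We call $V$ {\em critical} if it is not rationalisable, but all its proper
subgroups are. Every non-rationalisable $V$ contains a critical subgroup, so
\[h(n)=\sup\{\operatorname{rank} V : V\subset K^*/K^{*2}\text{ is critical}\}.\]
A variety $X$ is unirational if and only if $X\times\P^1$ is. A critical group
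therefore stays critical when a variable is added, and $h(n+1)\ge h(n)$.

We say that $V$ is {\em ramified} along a prime divisor on a smooth model of $K$
if some $f\in V$ has odd order along it. Our obstruction is a form of the
standard computation of the canonical class of an abelian cover
(cf.~\cite{pardini}).

\begin{lemma}\label{l:bicanonical}
Let $Y$ be a smooth projective model of $K$, and let $\omega\neq0$ be a rational
section of $\OS_Y(2K_Y)$ whose polar divisor $\Delta$ is reduced with simple
normal crossings. If $V$ is ramified along every component of $\Delta$, then $V$
is not rationalisable.
\end{lemma}
\begin{proof}
Choose a smooth projective model $X$ of $K_V$ with a morphism $\pi\colon X\to Y$.
A unirational variety has no non-zero pluricanonical forms, so it is enough to
show that $\pi^*\omega$ is regular along every prime divisor $E\subset X$.

Take local coordinates $y_1,\ldots,y_n$ at a general point of $\pi(E)$ in which
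$\Delta$ is given by $y_1\cdots y_s=0$, with $s\ge0$. Put
\[a:=\ord_E\pi^*(y_1\cdots y_s),\qquad
j:=\ord_E\pi^*(dy_1\wedge\cdots\wedge dy_n).\]
We need $2j\ge a$, which is clear if $a=0$. The pullback of a logarithmic form has
at most a simple pole along $E$, so $j\ge a-1$. This settles the case $a\ge2$.
Finally, suppose that $a=1$ and $j=0$. Then $\pi$ is \'etale at the generic point
of $E$, and $\pi(E)$ is a component of $\Delta$. For each $f\in V$ the number
$\ord_{\pi(E)}f=\ord_E\pi^*f$ is even, as $f$ is a square on $X$. This contradicts
the hypothesis.
\end{proof}

\begin{corollary}\label{c:two}
The alphabet \eqref{eq:two} is not rationalisable, although each of its products is.
\end{corollary}
\begin{proof}
The products were rationalised in the introduction. On $\P^1\times\P^1$ the form
\[\omega=\frac{(dx\wedge dy)^{\otimes2}}{xy(1-x^2)(1-y^2)}\]
has simple poles along the eight lines $x=0,\pm1,\infty$ and $y=0,\pm1,\infty$,
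and no other poles. The first radicand has odd order along the first four lines,
and the second along the last four. Now apply Lemma~\ref{l:bicanonical}.
\end{proof}

\section{A bound for the rank}\label{s:bound}
Unlike bicanonical forms, holomorphic $p$-forms are always detected on a proper
subcover.

\begin{lemma}\label{l:forms}
Let $G=(\Z/2\Z)^k$ with $k\ge2$ act faithfully on a smooth projective variety $X$,
and suppose that $X/g$ is unirational for all $g\ne1$. Then
$H^0(X,\Omega^p_X)=0$ for all $p>0$. In particular $\chi(\OS_X)=1$.
\end{lemma}
\begin{proof}
The space $H^0(X,\Omega_X^p)$ is spanned by eigenvectors of $G$. As $k\ge2$, such an
eigenvector $\eta$ is fixed by some $g\ne1$. It is then the pullback of a rational
$p$-form $\eta'$ on a smooth projective model of $X/g$. A pole of a $p$-form along
$t=0$ remains a pole after a substitution $t=s^e$, whereas $\eta$ is regular on
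every smooth projective model of $X$. So $\eta'$ is regular, and it vanishes by
unirationality. The last statement follows by Hodge symmetry.
\end{proof}

The next statement is a special case of \cite[Corollary 9]{kollarzhuang}. For the
convenience of the reader we recall the argument of Koll\'ar and Zhuang.

\begin{proposition}\label{p:KZ}
If $G=(\Z/2\Z)^k$ acts faithfully on a smooth projective variety $X$ of dimension
$n$ and $\chi(\OS_X)$ is odd, then $k\le 2n$.
\end{proposition}
\begin{proof}
Let $2^c$ be the least length of an orbit. Since $G$ is abelian, the restriction of
a $G$-linearised line bundle to a subvariety $Z$ has a non-zero rational section
that is an eigenvector for the stabiliser of $Z$. So the first Chern class of such
a bundle takes invariant cycles to classes of invariant cycles. Applying this to
the tautological line bundles on the flag bundle of $T_X$, we see that every Chern
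number of $X$ is the degree of an invariant zero-cycle, and so is divisible by $2^c$.

The power of $2$ in the denominator of the $n$-th Todd polynomial is $2^n$
\cite[Lemma 1.7.3]{hirzebruch}. As $\chi(\OS_X)$ is odd, Riemann--Roch gives
$c\le n$. The stabiliser of a point in a shortest orbit has rank $k-c$ and acts
faithfully on the tangent space, so $k-c\le n$.
\end{proof}

\begin{corollary}\label{c:upper}
We have $h(1)=1$, and $h(n)\le 2n$ for all $n$.
\end{corollary}
\begin{proof}
Let $V$ be critical of rank $k\ge2$, and let $X$ be a smooth projective model of
$K_V$ on which $G$ acts regularly. Lemma~\ref{l:forms} and Proposition~\ref{p:KZ}
give $k\le2n$. If $n=1$, then $X$ has genus $0$ by Lemma~\ref{l:forms}, which is
impossible. Finally, $x^3-x$ generates a critical group of rank one.
\end{proof}

\begin{remark}
Proposition~\ref{p:KZ} also applies when $X$ itself is unirational. So an alphabet
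in $n$ variables with more than $2n$ independent roots is never rationalisable.
\end{remark}

\section{Three roots and ten lines}\label{s:three}
Let $Y$ be the blow-up of $\P^1\times\P^1$ in the points $(0,0)$, $(1,1)$,
$(\infty,\infty)$, with exceptional curves $E_0,E_1,E_\infty$. This is the del Pezzo
surface of degree $5$. Its ten lines are the three exceptional curves and the strict
transforms of the curves $x=0,1,\infty$, of the curves $y=0,1,\infty$, and of $x=y$.
They form a divisor $\Delta$ with simple normal crossings, and the group
$\Aut(Y)=S_5$ permutes them transitively.

\begin{proposition}\label{p:lines}
Let $W\subset K^*/K^{*2}$ be a finite subgroup that is unramified on
$Y\setminus\Delta$. Then $W$ is rationalisable if and only if it is unramified
along at least one of the ten lines.
\end{proposition}
\begin{proof}
The form
\[\omega=\frac{(dx\wedge dy)^{\otimes2}}{xy(x-1)(y-1)(x-y)}\]
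has simple poles along the seven curves on $\P^1\times\P^1$ listed above. Three of
them pass through each blown-up point, so $\omega$ has order $2-3=-1$ along each
exceptional curve. Its divisor on $Y$ is therefore $-\Delta$, and
Lemma~\ref{l:bicanonical} gives one implication.

For the other, we apply an automorphism of $Y$ and assume that $W$ is unramified
along $x=\infty$. By Riemann--Hurwitz, a connected cover of $\P^1$ with group
$(\Z/2\Z)^l$ and at most three branch points has genus $0$. We use this twice.

Let $L$ be the algebraic closure of $\C(y)$ in $K_W$. It is generated by the square
roots of those functions of $y$ whose class lies in $W$. These have even order at
every point other than $0,1,\infty$, so $L$ is a rational function field. On the
generic fibre of the projection $y\colon Y\to\P^1$, the group $W$ is ramified at most
at $x=0,1,y$. So $K_W$ is the function field of a curve of genus $0$ over $L$. By
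Tsen's theorem it is purely transcendental over $L$, hence over $\C$.
\end{proof}

\begin{corollary}\label{c:three}
The radicands in \eqref{eq:three} generate a critical group of rank $3$. In
particular $h(2)\ge3$.
\end{corollary}
\begin{proof}
Call the radicands $f_1,f_2,f_3$, and let $V$ be the group they generate. They are
units on $Y\setminus\Delta$, and their orders along the lines are as follows.
\[
\begin{array}{|c|c|c||c|c|c|}
\hline
\textup{Line}&\textup{Orders}&\textup{Modulo }2&
\textup{Line}&\textup{Orders}&\textup{Modulo }2\\
\hline\hline
x=0&(1,0,0)&100&x=\infty&(-2,-2,-1)&001\\
x=1&(1,1,0)&110&y=\infty&(-2,-2,-3)&001\\
y=0&(1,0,1)&101&E_0&(2,1,2)&010\\
y=1&(1,1,1)&111&E_1&(2,3,2)&010\\
x=y&(0,1,1)&011&E_\infty&(-4,-3,-3)&011\\
\hline
\end{array}
\]
Modulo $2$ the zero vector does not occur, so $V$ is not rationalisable. All seven
non-zero vectors do occur. Hence $V$ has rank $3$, and each subgroup of index two is
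unramified along one of the lines. By Proposition~\ref{p:lines} these subgroups are
rationalisable.
\end{proof}

\section{Surfaces with fifteen rational quotients}\label{s:four}
We now show that there is no such example with four roots.

\begin{theorem}\label{t:four}
Let $G=(\Z/2\Z)^4$ act faithfully on a smooth projective surface $S$. If $S/g$ is
rational for every $g\neq1$, then $S$ is rational.
\end{theorem}

Suppose that $S$ is not rational. By Lemma~\ref{l:forms} we have $p_g=q=0$, so $S$
is not ruled. We replace it by its unique minimal model, on which $G$ still acts
regularly. Then $K_S$ is nef, and Noether's formula gives $b_2(S)=10-K_S^2$. For the
standard facts on surfaces used below we refer to \cite{bhpv}.

Let $\pi\colon S\to Y:=S/G$ be the quotient map, and let $D=D_1+\cdots+D_c$ be its
reduced branch curve, written as a sum of irreducible components. The surface $Y$ is
rational. As $G$ is abelian, for each $i$ a single involution fixes $\pi^{-1}(D_i)$
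pointwise.

In suitable local coordinates, the stabiliser of a point of $S$ is a group of sign
changes. If it is generated by $(u,v)\mapsto(-u,-v)$, the image of the point is a
node of $Y$ that does not lie on $D$. Everywhere else $Y$ is smooth. The singular
points of $D$ are the images of the points with a stabiliser of order $4$. There two
branches cross transversally, and they belong to different involutions. So each
$D_i$ is smooth.

The Cartier divisor $M:=2K_Y+D$ satisfies $\pi^*M=2K_S$. Hence it is nef, and
\[K_S^2=4M^2.\]

\begin{lemma}\label{l:fifteen}
The branch curve has $c\ge15$ components.
\end{lemma}
\begin{proof}
If some $g\ne1$ had only isolated fixed points, then $S/g$ would have only nodes, and
its canonical class would pull back to $K_S$. Its minimal resolution would then have
a nef canonical class and would not be rational. So each of the fifteen involutions
fixes a curve, and different involutions give different components of $D$.
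\end{proof}

We derive a contradiction for each value of the Kodaira dimension $\kappa$ of $S$.

\subsection{The case $\kappa=2$}
Here $M^2\ge1$. Kawamata--Viehweg vanishing and Riemann--Roch on the minimal
resolution of $Y$ give
\[0\le h^0(K_Y+M)=1+\tfrac12(M^2+M\cdot K_Y).\]
It follows that
\[M\cdot D=M^2-2M\cdot K_Y\le 3M^2+4.\]
So at most $3M^2+4$ components satisfy $M\cdot D_i>0$.

The curves on $S$ above the remaining components are orthogonal to $K_S$. On a
minimal surface of general type such curves are numerically independent, by the
Hodge index theorem. Their number is thus at most $b_2(S)-1=9-4M^2$. Altogether
\[c\le(3M^2+4)+(9-4M^2)=13-M^2,\]
contradicting Lemma~\ref{l:fifteen}.

\subsection{The case $\kappa=0$}
Now $S$ is an Enriques surface, and $D$ is numerically equivalent to $-2K_Y$. Let $X$
be the K3 cover of $S$ and $\varepsilon$ the covering involution. We use two results
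of Nikulin \cite{nikulin1}, \cite{nikulin2}:
\begin{itemize}
\item a symplectic involution of a K3 surface has exactly $8$ fixed points;
\item the fixed locus of a non-symplectic involution is a disjoint union of smooth
curves of genus at most $10$, of which at most one has genus $\ge2$.
\end{itemize}

Let $\widetilde G$ be the group of all lifts of elements of $G$ to $X$, so that
$Y=X/\widetilde G$. Each $g\ne1$ has a fixed point, and hence a lift with a fixed
point. The square of this lift cannot be the free involution $\varepsilon$, so it is
the identity. As $\varepsilon$ is central, we get $\widetilde G\cong(\Z/2\Z)^5$. Since
$\varepsilon$ is not symplectic, the symplectic elements form a subgroup $N$ of
order $16$.

Stabilisers in $\widetilde G$ have order at most $4$, so orbits have at least $8$
points. The fixed points of an involution in $N$ therefore form a single orbit, with
stabilisers of order $4$. Conversely, a stabiliser of order $4$ contains exactly one
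symplectic involution. We conclude that $Y$ is smooth and that $D$ has exactly $15$
nodes.

By the Lefschetz formula, an involution in $N$ has trace $6$ on $H^2(X,\C)$. Hence
\[\dim H^2(X,\C)^N=\tfrac1{16}(22+15\cdot6)=7.\]
This space contains $H^{2,0}\oplus H^{0,2}$, on which $\varepsilon$ acts by $-1$. So
$b_2(Y)\le5$, that is, $K_Y^2\ge5$. Let $g_i$ be the genus of $D_i$. Adjunction gives
\[2K_Y^2=D\cdot(D+K_Y)=\sum_i(2g_i-2)+2\cdot15,\]
and therefore
\[c=15-K_Y^2+\sum_i g_i\le10+\sum_i g_i.\]

It remains to bound the genera. The preimage of $D_i$ in $X$ is a union of fixed curves
of a non-symplectic involution, so its Euler number is at least $-18$. It covers
$D_i$ with degree $16$, so its Euler number is at most $16(2-2g_i)$. Thus $g_i\le1$.

If $g_i=1$, then $K_Y+D_i$ is linearly equivalent to an effective divisor, by
Riemann--Roch. If this happened for two indices $i\ne j$, then
\[2K_Y+D_i+D_j\equiv-(D-D_i-D_j)\]
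would have non-negative degree with respect to an ample class, which is impossible
as $c>2$. So $\sum g_i\le1$ and $c\le11$, again contradicting Lemma~\ref{l:fifteen}.

\subsection{The case $\kappa=1$}
The group $G$ preserves the elliptic fibration $S\to\P^1$. Let $G_1$ be its image in
$\Aut(\P^1)$, let $G_0$ be the kernel, and let $T\subset G_0$ be the subgroup acting on
the generic fibre by translations. Then
\[|G_1|\le4,\qquad |T|\le4,\qquad [G_0:T]\le2.\]
In particular $|G_1|$ is $2$ or $4$.

Let $B\subset\P^1$ be the set of points with a multiple fibre, and $m_b$ the
multiplicity at $b$. On a relatively minimal elliptic surface over $\P^1$ with
$\chi=1$, the canonical class is numerically
\[\Big(-1+\sum_b\big(1-\tfrac1{m_b}\big)\Big)\]
times a fibre. As $\kappa=1$, we have $|B|\ge2$, and if $|B|=2$ then some $m_b>2$. By
the same formula, a genus one fibration on a rational surface has at most one multiple
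fibre.

For $\tau\in T\setminus\{1\}$, let $B_\tau$ be the set of points with a multiple fibre
on the relatively minimal model of $S/\tau\to\P^1$. Then $|B_\tau|\le1$. As $G$ is
abelian, $B_\tau$ is invariant under $G_1$.

\begin{lemma}\label{l:multiple}
Let $b\in B$.
\begin{enumerate}
\item If $b\notin B_\tau$ for some $\tau\in T\setminus\{1\}$, then $m_b=2$.
\item If $|T|=4$, then $b\in B_\tau$ for some $\tau\in T\setminus\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ be a local parameter at $b$, and let $C$ be the generic fibre of $S$, taken
over $F=\C((t))$. The degree of each closed point of $C$ is divisible by $m_b$, so $C$
has no $F$-point. If $b\notin B_\tau$, the fibre at $b$ of the relatively minimal model
of $S/\tau$ has a reduced component, so $C/\tau$ has an $F$-point. Its preimage in $C$
consists of two conjugate points $p$ and $\bar p=p+\tau$, defined over the unique
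quadratic extension $\C((\sqrt t))$ of $F$. This proves (1).

Suppose that this happens for all three involutions $\tau_1,\tau_2,\tau_3$ in $T$, with
points $p_1,p_2,p_3$. Since $\tau_1+\tau_2-\tau_3=0$, the point $p_1+(p_2-p_3)$ of $C$
equals its conjugate. It is thus an $F$-point, and this contradiction proves (2).
\end{proof}

Suppose first that $|G_1|=2$. Then $|T|=4$. By Lemma~\ref{l:multiple}(2), each $b\in B$
is the only element of some $B_\tau$, and so is fixed by $G_1$. Hence $B=\{b,b'\}$,
with $m_b>2$, say. By Lemma~\ref{l:multiple}(1) we have $B_\tau=\{b\}$ for all $\tau$.
Then $b'$ lies in no $B_\tau$, a contradiction.

Suppose now that $|G_1|=4$. Let $g\in G$ have image $\gamma\ne1$ in $G_1$. Away from the
fixed points of $\gamma$, the genus one fibration $S/g\to\P^1/\gamma$ is locally
isomorphic to $S\to\P^1$. As $S/g$ is rational, this gives
\[|B\setminus\Fix(\gamma)|\le2.\]
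The three involutions in $G_1$ have disjoint fixed sets, so summing over them yields
$2|B|\le6$. All orbits of $G_1$ have even length, whence $|B|=2$. Finally $|G_0|=4$, so
$T$ contains an element $\tau\ne1$. Since $G_1$ has no fixed point, $B_\tau$ is empty. By
Lemma~\ref{l:multiple}(1) both multiplicities are equal to $2$, a contradiction.

This completes the proof of Theorem~\ref{t:four}.\qed

\begin{corollary}\label{c:h2}
We have $h(2)=3$.
\end{corollary}
\begin{proof}
Unirational surfaces are rational, by Castelnuovo's theorem. If $V$ were critical of
rank at least $4$, we could apply Theorem~\ref{t:four} to an equivariant model of $K_V$
and a subgroup $(\Z/2\Z)^4$ of the Galois group, and find that $K_V$ is rational. So
$h(2)\le3$, and Corollary~\ref{c:three} gives equality.
\end{proof}

\section{Critical alphabets in many variables}\label{s:many}
In Section~\ref{s:three}, the orders of the radicands along the poles of $\omega$ ran
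modulo $2$ through exactly the non-zero vectors. We now arrange the same for $k$
radicands on a toric variety. The device is that $k$ digits $0$ or $1$ are not all zero
precisely when their sum, minus one, has a binary expansion.

Fix $k\ge2$ and put $r:=\lceil\log_2k\rceil$. We work in the $k+r$ variables
\[t,\quad x_1,\ldots,x_k,\quad z_1,\ldots,z_{r-1},\]
and define a further Laurent monomial $z_0$ by
\begin{equation}\label{eq:binary}
x_1\cdots x_k=t\prod_{j=0}^{r-1}z_j^{2^j}.
\end{equation}
Consider the set of monomials
\[A:=\{1,t\}\cup\{x_i,\ t/x_i : 1\le i\le k\}\cup\{z_j,\ t/z_j : 0\le j<r\}\]
and the Laurent polynomials
\[P:=\sum_{m\in A}a_m m,\qquad Q:=\sum_{m\in A}b_m m^{-1}\]
with general coefficients $a_m,b_m\in\C$. Let $V$ be the group generated by
\[f_1:=t\,x_1PQ,\qquad f_2:=x_2,\quad\ldots,\quad f_k:=x_k.\]

For a homomorphism $v$ from the group of Laurent monomials to $\Z$, we define the
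{\em width}
\[w(v):=\max v(A)-\min v(A).\]
As $A$ contains $1$ and all the variables, $w(v)\ge1$ for $v\ne0$.

\begin{lemma}\label{l:width}
For each non-zero $e=(e_1,\ldots,e_k)\in\{0,1\}^k$ there is a unique $v_e$ with
\[v_e(t)=1,\qquad v_e(x_i)=e_i,\qquad v_e(A)=\{0,1\}.\]
Every $v$ of width $1$ is one of the $\pm v_e$.
\end{lemma}
\begin{proof}
The set $A$ is stable under $m\mapsto t/m$, so $\max v(A)+\min v(A)=v(t)$. Hence
$w(v)\equiv v(t)$ modulo $2$. Also $w(v)\ge|v(t)|$. So $w(v)=1$ forces $v(t)=\pm1$, and
after a change of sign we may take $v(t)=1$.

Then $w(v)=1$ holds exactly when all the numbers $e_i:=v(x_i)$ and $d_j:=v(z_j)$ lie in
$\{0,1\}$. By \eqref{eq:binary}, the only relation among these numbers is
\[e_1+\cdots+e_k=1+\sum_{j=0}^{r-1}2^jd_j.\]
For $e=0$ there is no solution in digits $d_j$. For $e\neq0$ there is exactly one,
because $k\le2^r$.
\end{proof}

\begin{proposition}\label{p:notrat}
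The group $V$ has rank $k$ and is not rationalisable.
\end{proposition}
\begin{proof}
Choose a smooth projective toric variety $Y$ such that $v\mapsto\min v(A)$ and
$v\mapsto\max v(A)$ are linear on each cone of its fan (cf.~\cite{fulton}). The
monomials in $A$ then span a linear system without base points on $Y$, and so do their
inverses. Let $Z_P$ and $Z_Q$ be the members given by $P$ and $Q$. By Bertini's theorem,
applied on each toric stratum, the sum of $Z_P$, $Z_Q$ and the toric boundary is reduced
with simple normal crossings.

The function $f_1$ has order $1$ along every component of $Z_P+Z_Q$, whereas the
independent variables $f_2,\ldots,f_k$ have order $0$. So $V$ has rank $k$ and is
ramified along these components.

Let $\Omega$ be the wedge product of the logarithmic differentials of the variables, and
put
\[\omega:=\frac{\Omega^{\otimes2}}{PQ}.\]
Let $D_v$ be the boundary divisor of a ray with primitive generator $v$. Along $D_v$, the
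form $\Omega$ has a simple pole and $PQ$ has order $-w(v)$. Hence
\[\ord_{D_v}\omega=w(v)-2.\]
So the poles of $\omega$ are simple, and they lie along $Z_P+Z_Q$ and along the $D_v$ with
$w(v)=1$. In the latter case $v=\pm v_e$ with $e\ne0$, by Lemma~\ref{l:width}, and
\[\ord_{D_v}f_1=\pm(1+e_1)-1,\qquad \ord_{D_v}f_i=\pm e_i\quad(i\ge2).\]
Modulo $2$ these orders form the vector $e$, so $V$ is ramified along $D_v$. Now apply
Lemma~\ref{l:bicanonical}.
\end{proof}

\begin{proposition}\label{p:rat}
Every proper subgroup of $V$ is rationalisable.
\end{proposition}
\begin{proof}
It suffices to treat the subgroups of index two. These are the groups
\[W_e=\Big\{\prod_{i\in I}f_i : \sum_{i\in I}e_i\text{ is even}\Big\},
\qquad 0\ne e\in\{0,1\}^k.\]
Fix $e$ and put
\[y_i:=x_it^{-e_i},\qquad u_j:=z_jt^{-v_e(z_j)},\qquad
L:=\C(y_1,\ldots,y_k,u_1,\ldots,u_{r-1}).\]
Then $K=L(t)$, and each monomial $m$ lies in $t^{v_e(m)}L$. Since $v_e(A)=\{0,1\}$, we
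can write
\[P=\alpha+\beta t,\qquad tQ=\gamma+\delta t,\qquad \alpha,\beta,\gamma,\delta\in L^*.\]
These two linear polynomials are not proportional, as $Z_P$ and $Z_Q$ have no common
component. So $\mu:=P/(tQ)$ generates $K$ over $L$. Modulo squares we have
\[f_1=t^{e_1}y_1\mu,\qquad f_i=t^{e_i}y_i\quad(i\ge2).\]
In an element of $W_e$ the power of $t$ is even. So $W_e$ is contained in the group
generated by $y_1\mu,y_2,\ldots,y_k$. Together with $y_1,u_1,\ldots,u_{r-1}$, these
functions are algebraically independent generators of $K$. Replacing each generator by
its square rationalises $W_e$.
\end{proof}

\begin{corollary}\label{c:lower}
We have $h(n)\ge n-\lceil\log_2n\rceil$ for all $n$.
\end{corollary}
\begin{proof}
Put $k=n-\lceil\log_2n\rceil$. If $k\le1$, use $h(n)\ge h(1)=1$. Otherwise
Propositions~\ref{p:notrat} and~\ref{p:rat} give a critical group of rank $k$ in
$k+\lceil\log_2k\rceil\le n$ variables, and $h$ is non-decreasing.
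\end{proof}

Corollaries~\ref{c:upper}, \ref{c:h2} and~\ref{c:lower}, together with $h(n)\ge h(2)$ for
$n\ge2$, prove the theorem stated in the introduction.

\section{Relation to classical surfaces}
The covers defined by \eqref{eq:two} and \eqref{eq:three} are birational to Enriques
surfaces. In both cases the divisor of $\omega$ is exactly minus the branch curve, so its
pullback to the normalised cover has neither zeros nor poles. By the proof of
Lemma~\ref{l:bicanonical} it stays regular on a resolution. The Kodaira dimension is
therefore $0$, and $p_g=q=0$ by Lemma~\ref{l:forms}.

So the conjecture fails for the same reason that Castelnuovo's rationality criterion needs
the second plurigenus. Single products detect all holomorphic $p$-forms on the cover, but
they can miss a bicanonical form. Once this is noticed, other well-known surfaces also
give counterexamples. The bidouble cover of the plane branched along three general conics
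is an Enriques surface (see e.g.~\cite{garbagnatipenegini}). The classical Campedelli
surface, a $(\Z/2\Z)^3$-cover branched along seven lines, is of general type (see
e.g.~\cite{bcp}). In both cases each intermediate double plane is branched along a nodal
quartic, and so is rational.

Neither of these gives a critical group of rank three. The first cover has rank two, and
the quotients of the second by its seven involutions are birational to Enriques surfaces.
The surface defined by \eqref{eq:three} has an action of $(\Z/2\Z)^3$ for which all seven
quotients are rational. By Theorem~\ref{t:four}, no non-rational surface has a larger
elementary abelian $2$-group of automorphisms with this property.

\end{document}
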